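\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Critical periods in polynomial systems]{New lower bounds for the number of critical periods in polynomial differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34C25, 34C07. Secondary: 34C29, 34A36}
\keywords{Period function, critical periods, Hilbert number, piecewise differential systems, second order averaging}

\begin{document}

\begin{abstract}
Let $\CT(n)$ be the supremum of the number of critical periods of planar polynomial differential systems of degree $n$. The known lower bounds are quadratic in $n$. We prove that $\CT(n)\ge cn^4$ for some $c>0$ and all large $n$, which answers a question of Gasull. Using the recent disproof of the real $\tau$-conjecture, we then prove that $\CT(n)$ is not bounded by any polynomial in $n$. In both cases the critical periods lie in the period annulus of a nondegenerate center, which is the only equilibrium. We also bound the Hilbert number in terms of $\CT$.
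\end{abstract}

\maketitle

\section{Introduction}\label{se:1}

A \emph{period annulus} of a planar polynomial vector field is a maximal connected open set filled with periodic orbits. When these orbits are parametrized by a transversal section, their period is an analytic function. The orbits at which it has an isolated critical point are the \emph{critical periods}. We write $\CT(n)$ for the supremum of their number over all vector fields of degree at most $n$. We write $\CT_c(n)$ for the supremum over the vector fields whose only equilibrium is a nondegenerate center, counting only the critical periods in the period annulus of that center. Thus $\CT_c(n)\le \CT(n)$. These numbers are the counterparts of the Hilbert number $H(n)$, the supremum of the number of limit cycles in degree at most $n$.

The problem of bounding the number of critical periods was considered by Chow and Sanders \cite{ChoSan} for polynomial potentials. Chicone and Jacobs \cite{ChiJac} showed that at most two of them bifurcate from a quadratic center, and Chicone and Dumortier \cite{ChiDum} studied their finiteness. For arbitrary degree, Cima, Gasull and da Silva \cite{CimGasSil} gave linear lower bounds. Gasull, Liu and Yang \cite{GasLiuYan} reached $n^2/4+O(n)$, and Cen \cite{Cen} reached $n^2/2+O(n)$. De Maesschalck and Torregrosa \cite{DMT24} found $n^2-2$ critical periods in one period annulus for odd $n$; see also \cite{DMT25} and the recent account in \cite{CenCheZha}. All the lower bounds that we know of are at most quadratic.

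More is known for limit cycles. Christopher and Lloyd \cite{ChrLlo} proved that $H(n)$ grows at least like $n^2\log n$, and Gasull asked in \cite{Gas} whether the same holds for $\CT(n)$. Their construction uses pullbacks, which change the time along the orbits, so it does not carry over directly. Recently Liu, Qin and Sun \cite{LiuQinSun} obtained an exponent larger than $2$ for $H(n)$, and Lundberg \cite{Lun} obtained the exponent $4$. Smale's thirteenth problem \cite{Sma} asks for a polynomial upper bound on $H(n)$, and the same question arises for $\CT(n)$.

Our main result is that there is no polynomial upper bound for critical periods.

\begin{thm}\label{thm:main}
For every $\alpha>0$ there are infinitely many $n$ with $\CT_c(n)>n^\alpha$.
\end{thm}

The second result is explicit and gives an affirmative answer to Gasull's question.

\begin{thm}\label{thm:quartic}
For every integer $j\ge1$, $\CT_c(60j+5)\ge 8j^4-1$. In particular, $\liminf_{n\to\infty}\CT_c(n)/n^4\ge 8/60^4$.
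\end{thm}

The third says that any upper bound for critical periods yields one for limit cycles.

\begin{thm}\label{thm:hilbert}
For every $n\ge2$, $H(n)\le 4n^4\bigl(\CT(4(n+4)^2)+1\bigr)$.
\end{thm}

Table~\ref{ta:1} compares the lower bounds. We use two results from recent preprints, stated in Section~\ref{se:zeros} and not reproved here. Theorem~\ref{thm:main} depends on the disproof of Koiran's real $\tau$-conjecture in \cite{Tau}. Theorem~\ref{thm:quartic} depends on a lemma of Lundberg \cite{Lun}. Theorem~\ref{thm:hilbert} uses neither. The finiteness of $H(n)$ has been announced in \cite{OAI}; we do not decide whether $\CT(n)$ is finite.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|}
\hline
Source & Lower bound for $\CT(n)$\\
\hline
\cite{GasLiuYan} & $n^2/4+O(n)$\\
\cite{Cen} & $n^2/2+O(n)$\\
\cite{DMT24} & $n^2-2$, for odd $n$\\
\hline
Theorem~\ref{thm:quartic} & $cn^4$, for all large $n$\\
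Theorem~\ref{thm:main} & $n^\alpha$, for each $\alpha$ and infinitely many $n$\\
\hline
\end{tabular}
\end{center}
\medskip
\caption{Lower bounds for the number of critical periods.}\label{ta:1}
\end{table}

The piecewise setting for Theorem~\ref{thm:main} comes from the work of da Cruz, Novaes and Torregrosa \cite{CruNovTor} on piecewise quadratic systems. They perturb a center differently in two zones and force the first averaged function to vanish. The second averaged function then depends quadratically on the first order data, and it gives many more limit cycles. We use a similar cancellation to multiply functions. If the perturbation equals $u,v,-u,-v$ in four consecutive zones, the first averaged function is zero and the second is $uv'-u'v$. Iterating, we obtain sums of products of sparse polynomials as approximate displacement functions. The number of zones is polynomial in the size of the expression and independent of the exponents in it. The use of commutators to evaluate formulas goes back to Barrington \cite{Bar} and to Ben-Or and Cleve \cite{BenCle}.

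Two further steps lead to critical periods. Lemma~\ref{le:glue} merges the zones into one polynomial vector field. Proposition~\ref{pr:period} turns its transition map $\Pi$ into a reversible system whose period function is close to $\Pi-\id$, up to an additive constant and a positive factor. This proposition is common to the three theorems.

Section~\ref{se:2} collects the tools. Section~\ref{se:3} proves Proposition~\ref{pr:period} and Theorem~\ref{thm:hilbert}. The first order analysis in Section~\ref{se:4} gives Theorem~\ref{thm:quartic}, and the iterated second order analysis in Section~\ref{se:5} gives Theorem~\ref{thm:main}. Two approximation lemmas are proved in the appendix.

\section{Preliminaries}\label{se:2}

We first describe the transition maps that we work with. Then we recall the averaging formulas, introduce a way of counting critical points that is stable under uniform approximation, and state the two quoted results.

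\subsection{Passages}
Let $I$ be a compact interval. A polynomial vector field
\[
Z=(Q,P):\qquad \dot x=Q(x,s),\quad \dot s=P(x,s),
\]
is a \emph{passage over $I$} if, for every $\sigma\in I$, the orbit starting at $(-1,\sigma)$ runs in the strip $-1<x<1$ until it reaches a point $(1,\Pi(\sigma))$, and $Q>0$ at both ends of this arc. We call $\Pi$ the \emph{transition map}. It is analytic and increasing. By transversality, $Z$ is also a passage over a slightly larger interval.

The passage is \emph{direct} if $Q>0$ along all these arcs. It has \emph{type} $(a,b)$ if $P$ and $Q$ have degree at most $a$ in $x$ and at most $b$ in $s$. For instance, the constant field $(2,c)$ is a direct passage of type $(0,0)$ with transition map $s\mapsto s+c$.

Placing several passages side by side gives a piecewise system, whose transition map is the composition of theirs. The next lemma replaces it by a polynomial system. It is a gluing in the manner of Viro, as used for vector fields by Itenberg and Shustin \cite{IteShu}.

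\begin{lem}\label{le:glue}
For $i=1,\dots,L$, let $Z_i$ be a passage over $I_i$ of type $(a_i,b)$ with transition map $\Pi_i$, where $I_{i+1}=\Pi_i(I_i)$. Then $\Pi_L\circ\dots\circ\Pi_1$ is a uniform limit of transition maps of passages over $I_1$ of type
\[
\bigl(a_1+\dots+a_L+5(L-1),\,b\bigr).
\]
These passages can be taken direct if all the $Z_i$ are direct.
\end{lem}

The second lemma lets us prescribe the speed on the boundary of the strip.

\begin{lem}\label{le:ends}
Let $(Q,P)$ be a passage over $I$ with transition map $\Pi$. Let $q(x)$ be a polynomial that is positive on $(-1,1)$, and let $w(x,s)$ be a positive polynomial. For small $\kappa>0$, the field $(qQ+\kappa w,\,qP)$ is a passage over $I$. Its transition map tends uniformly to $\Pi$ as $\kappa\to0$.
\end{lem}

Both lemmas are proved in Section~\ref{se:6}.

\subsection{Averaging of first and second order}
If $Q>0$ on $[-1,1]\times I$, then $(Q,\e P)$ is a direct passage over $I$ for small $\e$. The variational equation gives
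\begin{equation}\label{eq:first}
\Pi(\sigma)=\sigma+\e\int_{-1}^1\frac{P(x,\sigma)}{Q(x,\sigma)}\,dx+O(\e^2).
\end{equation}

For the second order we work with maps. A \emph{family of order $p\ge1$ with leading term $u$} is a map
\[
g(s)=s+\e^pu(s)+O(\e^{p+1})
\]
that is analytic in $(\e,s)$ near $\{0\}\times(0,\infty)$. We allow $u=0$. Compositions and inverses are taken in $s$. They are defined on any given compact subset of $(0,\infty)$ once $\e$ is small.

\begin{lem}\label{le:second}
Let $g,h$ be families of orders $p,p'$ with leading terms $u,v$.
\begin{enumerate}
\item[(i)] If $p=p'$, then $h\circ g$ has order $p$ and leading term $u+v$.
\item[(ii)] The family $h^{-1}\circ g^{-1}\circ h\circ g$ has order $p+p'$ and leading term $uv'-u'v$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is immediate. For (ii), write $g=\id+A$ and $h=\id+B$. Then
\begin{align*}
h(g(s))-g(h(s))&=\bigl(B(s+A)-B(s)\bigr)-\bigl(A(s+B)-A(s)\bigr)\\
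&=\e^{p+p'}(uv'-u'v)+O(\e^{p+p'+1}).
\end{align*}
Now apply $(g\circ h)^{-1}$, whose derivative is $1+O(\e)$.
\end{proof}

\subsection{Oscillations}
A continuous function $f$ on $I$ has $\nu$ \emph{oscillations} if there are points $z_0<y_1<z_1<\dots<y_\nu<z_\nu$ in $I$ such that each $f(y_i)$ is either larger than both $f(z_{i-1})$ and $f(z_i)$, or smaller than both.

This property survives small uniform perturbations of $f$, the addition of a constant, and multiplication by a nonzero constant. An analytic function with $\nu$ oscillations has a local extremum in each $(z_{i-1},z_i)$, so it has at least $\nu$ isolated critical points. A nonzero analytic function with $\nu+1$ distinct zeros has $\nu$ oscillations.

\subsection{Functions with many zeros}\label{se:zeros}
The following statement is contained in Lemmas 4 and 5 of \cite{Lun}, where $U$ is denoted by $|F|^2$.

\begin{thm}[\cite{Lun}]\label{thm:lundberg}
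Let $D,k\ge1$ be integers. There are a compact interval $I$ and real functions $U(\theta,s)$, $S(\theta,s)$ with the following properties. They are trigonometric polynomials of degree at most $D+2k+1$ in $\theta$, whose coefficients are polynomials of degree at most $2$ in $s$. Moreover, $U>0$ on $\R\times I$, and
\[
s\longmapsto\int_{-\pi}^{\pi}\frac{S(\theta,s)}{U(\theta,s)}\,d\theta
\]
changes sign at least $Dk$ times on $I$.
\end{thm}

We say that a real polynomial has \emph{format} $(k,r,t)$ if it can be written as
\begin{equation}\label{eq:format}
f(s)=\sum_{i=1}^k\prod_{j=1}^r f_{ij}(s),
\end{equation}
where each $f_{ij}$ is a real polynomial with at most $t$ monomials. The degrees are not restricted. Koiran's real $\tau$-conjecture \cite{Koi} asserts that the number of distinct real roots of a nonzero such $f$ is bounded by a polynomial in $krt$. Hrube\v{s} \cite{Hru} showed that it implies the $\tau$-conjecture for Newton polygons, and the latter is disproved in \cite{Tau}.

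\begin{thm}[{\cite[Theorem 1.1 and Section 5.1]{Tau}}]\label{thm:tau}
No polynomial in $krt$ bounds the number of distinct real roots of all nonzero real polynomials of format $(k,r,t)$.
\end{thm}

\section{From transition maps to period functions}\label{se:3}

We place a passage along the upper half of an oval, and its mirror image along the lower half. Symmetry closes the orbits. We then slow the motion near the axis of symmetry, so that the period is governed by the two points where an orbit crosses that axis. These points record $\sigma$ and $\Pi(\sigma)$.

Slowing a center near an algebraic curve is a device of De Maesschalck and Torregrosa \cite{DMT25}. Lowering the degree by means of the equation of the oval is a reversible version of Lundberg's substitution \cite[Lemma 6]{Lun}.

\begin{prop}\label{pr:period}
Let $Z$ be a passage over $I$ of type $(a,b)$, with $b\ge1$, such that $\Pi-\id$ has $\nu$ oscillations. For an even integer $m\ge2$, put
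\begin{equation}\label{eq:degree}
d=(2b+3)m+4\lfloor a/m\rfloor+1.
\end{equation}
Then $\CT(d)\ge\nu$. If $Z$ is direct, then $\CT_c(d)\ge\nu$. For $m=2$ we have $d\le 2a+4b+7$.
\end{prop}

\begin{proof}
We define the vector field, show that the relevant orbits close, compute their period, and finally locate the equilibria.

\smallskip
\emph{The vector field.} Let $q(x)=2-x^2-x^m$. This polynomial is positive on $(-1,1)$ and vanishes at $\pm1$, with $q'(\pm1)=\mp(m+2)$. Its only real critical point is $0$, and $q''(0)<0$.

Write $Z=(Q,P)$. By repeated division by $q$, both $Q$ and $P$ are linear combinations of the products $x^iq(x)^js^l$ with $i<m$, $j\le\lfloor a/m\rfloor$ and $l\le b$. Replace $q(x)$ by $y^2$ in these expressions, and call the results $Q^\sharp(x,y,s)$ and $P^\sharp(x,y,s)$. Put
\[
(F,G)=\begin{cases}\bigl((Q^\sharp)^2,\,Q^\sharp P^\sharp\bigr)&\text{if $Z$ is direct},\\ (Q^\sharp,\,P^\sharp)&\text{otherwise}.\end{cases}
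\]
Let $(F_0,G_0)$ be the restriction of $(F,G)$ to $y^2=q(x)$. In both cases it is a passage with the same arcs as $Z$.

We use four positive parameters $\e,\kappa,\delta,\rho$. Set
\[
w(x,s)=1-\e xs+(\e xs)^2\ge\tfrac34,\qquad V=y^2F+\kappa w,
\]
and consider the system in $\R^3$
\begin{equation}\label{eq:3d}
\dot x=2yV,\qquad \dot y=q'(x)V+\delta y^2G,\qquad \dot s=2y^3G.
\end{equation}
It has the first integral $y^2-q(x)-\delta s$. On the zero level we substitute
\[
s=\bigl(y^2-q(x)\bigr)/\delta
\]
in the first two equations. This gives a planar polynomial vector field $X_\delta$. It is reversible under $(y,t)\mapsto(-y,-t)$, since $F$, $G$ and $w$ are even in $y$. The vector field of the statement is
\[
X=(y^2+\rho)\,X_\delta.
\]
After the substitution, $Q^\sharp$ and $P^\sharp$ have degree at most $d_0=m-1+2\lfloor a/m\rfloor+bm$. The degree of $w$ is at most $2m+2\le 2d_0+2$. Hence $\deg V\le 2d_0+2$ and $\deg X\le 2d_0+m+3=d$.

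\smallskip
\emph{The periodic orbits.} Fix $\e$. By Lemma~\ref{le:ends}, for small $\kappa$ the field
\[
Z_\kappa=(qF_0+\kappa w,\;qG_0)
\]
is a passage over $I$, and its transition map $\Pi_\kappa$ tends uniformly to $\Pi$ as $\kappa\to0$. Fix such a $\kappa$.

Take first $\delta=0$ in \eqref{eq:3d}. The solution starting at $(-1,0,\sigma)$ lies on $y^2=q(x)$ and enters $y>0$, because initially $\dot y=(m+2)\kappa w>0$. While $y>0$, the pair $(x,s)$ follows the field $2yZ_\kappa$. The solution therefore first returns to $y=0$ at $(1,0,\Pi_\kappa(\sigma))$. It does so in finite time, since $1/\sqrt q$ is integrable near $\pm1$, and it arrives with $\dot y<0$.

Both crossings are transversal, so they persist for small $\delta>0$. More precisely, let $x_-(\sigma)$ be the root of $q(x)=-\delta\sigma$ near $-1$. The solution starting at $(x_-,0,\sigma)$ lies on the zero level of the first integral. It first returns to $y=0$ at a point $(x_+,0,s_+)$, and
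\begin{equation}\label{eq:deltalimit}
(x_-,x_+,s_+)\longrightarrow(-1,1,\Pi_\kappa(\sigma))\qquad\text{as }\delta\to0,
\end{equation}
uniformly on $I$. By reversibility, the corresponding orbit $\gamma_\sigma$ of $X_\delta$ is periodic. Since $x_-'(\sigma)\ne0$, the variable $\sigma$ is an analytic parameter on a transversal section of this band of periodic orbits.

\smallskip
\emph{The period.} Let $t$ be the time of $X_\delta$. The period of $\gamma_\sigma$ as an orbit of $X$ is
\[
T(\sigma)=\oint_{\gamma_\sigma}\frac{dt}{y^2+\rho}.
\]
The kernel $\sqrt\rho/(y^2+\rho)$ has integral $\pi$ over the $y$-line and concentrates at $y=0$ as $\rho\to0$. Near each of the two crossings we take $y$ as the variable of integration. On the axis, $\dot y=\kappa q'(x)w$. Consequently, uniformly on $I$,
\[
\lim_{\rho\to0}\frac{\kappa\sqrt\rho}{\pi}\,T(\sigma)
=\frac1{|q'(x_-)|\,w(x_-,\sigma)}+\frac1{|q'(x_+)|\,w(x_+,s_+)}.
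\]
Using \eqref{eq:deltalimit} and then $\Pi_\kappa\to\Pi$, we obtain
\begin{align*}
\lim_{\kappa\to0}\lim_{\delta\to0}\lim_{\rho\to0}\frac{(m+2)\kappa\sqrt\rho}{\pi}\,T(\sigma)
&=\frac1{w(-1,\sigma)}+\frac1{w(1,\Pi(\sigma))}\\
&=2+\e\bigl(\Pi(\sigma)-\sigma\bigr)+O(\e^2).
\end{align*}
All the limits and the remainder are uniform on $I$. Choose $\e$ so small that the right-hand side has $\nu$ oscillations. Then choose $\kappa$, $\delta$ and $\rho$ small, in this order. The analytic function $T$ has $\nu$ oscillations, so $X$ has at least $\nu$ critical periods.

\smallskip
\emph{The equilibria.} Suppose that $Z$ is direct. Then $F\ge0$, so $V>0$ on the whole plane. An equilibrium of $X$ must satisfy $y=0$, and then $q'(x)=0$. Thus the origin is the only one. The linear part there is $\rho\kappa\,(2y,\,q''(0)x)$, and $X$ is reversible, so the origin is a nondegenerate center.

An orbit starting at $(x,0)$ with $x_-(\sigma)<x<0$ enters $y>0$ and stays inside $\gamma_\sigma$. In $y>0$ we have $\dot x>0$. If the orbit never returned to the axis, its $\omega$-limit set would be an invariant subset of the axis, hence the origin. This is impossible for a center. So the orbit returns, and it is periodic by reversibility. Therefore all the $\gamma_\sigma$ lie in the period annulus of the origin.
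\end{proof}

As a first application, we cut an arbitrary nest of limit cycles into passages.

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Let $Y$ have degree at most $n$, and take $N$ of its limit cycles. They remain limit cycles after dividing the components of $Y$ by their greatest common divisor. So we may assume that $Y$ has at most $n^2$ equilibria. Each cycle surrounds an equilibrium. Hence some equilibrium, which we take as the origin, is surrounded by at least $N/n^2$ of the cycles, and these are nested.

The horizontal axis $\ell$ meets these cycles, so it is not invariant. The vertical component of $Y$ therefore has at most $n$ zeros on $\ell$. Let $B$ consist of these zeros and the equilibria. Each point of $B$ lies in at most two of the closed annuli between consecutive cycles of the nest. Since $2(n^2+n)+1\le4n^2$, there is a run of
\[
N'\ge N/(4n^4)
\]
consecutive cycles such that the closed annuli between them miss $B$. It suffices to show that $\CT(4(n+4)^2)\ge N'-1$, so we assume $N'\ge2$. Let $A$ be the closed annulus bounded by the first and last cycles of the run.

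The set $A\cap\ell$ is a union of disjoint transversal segments $\Sigma_1,\dots,\Sigma_k$, with $k\ge2$. A periodic orbit meets a transversal segment at most once, so each $\Sigma_i$ joins the two boundary cycles. Along $\ell$, the crossings of the inner cycle alternate in direction, which gives $k\le n+1$. Number the segments cyclically, in the order in which the inner cycle visits them.

The segments cut $A$ into topological rectangles $R_i$, each contained in a closed half-plane bounded by $\ell$. The field enters $R_i$ through $\Sigma_i$ and leaves through $\Sigma_{i+1}$. The other two sides are arcs of orbits, and $R_i$ contains no equilibrium. By the Poincar\'e--Bendixson theorem, the flow defines a map from all of $\Sigma_i$ to $\Sigma_{i+1}$. The composition of these $k$ maps is the return map $g$ of $\Sigma_1$. It has at least $N'$ isolated fixed points, so $g-\id$ has $N'-1$ oscillations.

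Choose a point $(p_i,0)$ between $\Sigma_i$ and $\Sigma_{i+1}$, and consider
\[
\Phi(x,s)=\bigl(p_i\pm sx,\;\pm s(1-x^2)\bigr),\qquad |x|\le1,\quad s>0.
\]
This is a diffeomorphism onto a closed half-plane with $(p_i,0)$ removed. Its Jacobian has absolute value $s(1+x^2)$. Choose the two signs so that the image contains $R_i$ and $\Sigma_i$ corresponds to $x=-1$. Then $s(1+x^2)\Phi^*Y$ is a passage of type $(2n+2,n+1)$. Its transition map is the map $\Sigma_i\to\Sigma_{i+1}$, expressed by the distances to $(p_i,0)$.

Now parametrize each segment by the abscissa or its negative, so that the parameter increases from the inner cycle to the outer one. The map $\Sigma_i\to\Sigma_{i+1}$ is increasing in these parameters, and also in the distances. Thus, after replacing $s$ by $-s$ in the passage if necessary, the two descriptions differ by a translation at each end.

So $g$ is a composition of the transition maps of $k$ passages of type $(2n+2,n+1)$ and of $k+1$ translations. Lemma~\ref{le:glue} gives a passage of type $\bigl((n+1)(2n+12),\,n+1\bigr)$ for which $\Pi-\id$ has $N'-1$ oscillations. Proposition~\ref{pr:period} with $m=2$ gives $N'-1$ critical periods in degree at most $4n^2+32n+35\le4(n+4)^2$.
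\end{proof}

\section{First order perturbation}\label{se:4}

Formula \eqref{eq:first} turns the integral of Theorem~\ref{thm:lundberg} into the leading term of a displacement function. The resulting passage has high degree in $x$ only, so it pays to take $m$ large in \eqref{eq:degree}.

\begin{prop}\label{pr:first}
For all integers $D,k\ge1$ there is a direct passage of type $(4D+8k+6,\,2)$ for which $\Pi-\id$ has $Dk-1$ oscillations.
\end{prop}

\begin{proof}
Take $U$, $S$ and $I$ from Theorem~\ref{thm:lundberg}, and let $J=D+2k+1$. Substitute $\theta=4\arctan x$, so that $e^{i\theta}=(1+ix)^4/(1+x^2)^2$. Then
\[
Q=(1+x^2)^{2J+1}\,U,\qquad P=4(1+x^2)^{2J}\,S
\]
are real polynomials of degree at most $4J+2$ in $x$ and at most $2$ in $s$. We have $Q>0$ on $[-1,1]\times I$, and
\[
\int_{-1}^1\frac PQ\,dx=\int_{-\pi}^{\pi}\frac SU\,d\theta.
\]
By \eqref{eq:first}, for the passage $(Q,\e P)$ with small $\e>0$, the function $\Pi-\id$ changes sign at least $Dk$ times.
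\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
Take $D=4j^2$ and $k=2j^2$ in Proposition~\ref{pr:first}. We get a direct passage of type $(32j^2+6,\,2)$ for which $\Pi-\id$ has $8j^4-1$ oscillations. Apply Proposition~\ref{pr:period} with $m=4j$. The degree is at most $28j+4(8j+1)+1=60j+5$. The last assertion follows because $\CT_c$ is nondecreasing.
\end{proof}

\section{Second order perturbation}\label{se:5}

We now build transition maps whose displacement follows the sign of a given polynomial \eqref{eq:format}. The exponents of its monomials may be arbitrarily large, so they must enter the vector field as coefficients. The next lemma makes this possible.

\begin{lem}\label{le:power}
For every $\mu>0$, the map $s\mapsto s^\mu$ is the transition map of a direct passage of type $(1,2)$ over any compact interval in $(0,\infty)$.
\end{lem}

\begin{proof}
Let $\lambda=1/\mu-1>-1$, and take
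\[
Q=1-x+(1+\lambda)(1+x)s,\qquad P=\lambda s(1-s).
\]
On $[-1,1]\times(0,\infty)$ we have $Q>0$. Put $A=1-x+(1+x)s$ and $K=sA^\lambda$. Then $K_s=A^{\lambda-1}Q$ and $K_x=-A^{\lambda-1}P$, so $K$ is a first integral. For each $x\in[-1,1]$, the function $K(x,\cdot)$ is an increasing bijection of $(0,\infty)$. Hence the orbits cross the strip. Finally, $K(-1,s)=2^\lambda s$ and $K(1,s)=2^\lambda s^{1/\mu}$.
\end{proof}

For $\mu>0$ and $c\in\R$, consider the family
\begin{equation}\label{eq:E}
E_{\mu,c}(s)=(s^\mu+\e\mu c)^{1/\mu}=s+\e c\,s^{1-\mu}+O(\e^2).
\end{equation}
Its inverse is $E_{\mu,-c}$. It is a composition of two power maps and a translation, hence of the transition maps of three direct passages of type $(1,2)$. We say that a family has \emph{length} $L$ if it is a composition of at most $L$ families \eqref{eq:E}.

\begin{prop}\label{pr:second}
Let $f$ have format $(k,r,t)$, where $r$ is a power of $2$. If $f$ changes sign $N$ times on $(0,\infty)$, then
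\[
\CT_c(36kr^2t+5)\ge N-1.
\]
\end{prop}

\begin{proof}
Write $f$ as in \eqref{eq:format}. Let $\Lambda>0$ be a real parameter larger than the degrees of all the $f_{ij}$. Each term of $s^{1-j\Lambda}f_{ij}(s)$ has the form $cs^{1-\mu}$ with $\mu>0$. By Lemma~\ref{le:second}(i), there is a family of order $1$ and length $t$ with leading term $s^{1-j\Lambda}f_{ij}$.

The factors $s^{-j\Lambda}$ make the second order term behave like a product. Indeed, for $u=s^{1-\lambda}A(s)$ and $v=s^{1-\mu}B(s)$,
\begin{equation}\label{eq:product}
uv'-u'v=s^{1-\lambda-\mu}\bigl((\lambda-\mu)AB+s(AB'-A'B)\bigr).
\end{equation}

Split $\{1,\dots,r\}$ repeatedly into a lower and an upper half. For each block $J$ so obtained, let $n_J=\sum_{j\in J}j$. We claim that, for each $i$, there is a family of order $|J|$ and length $|J|^2t$ with leading term
\begin{equation}\label{eq:block}
c_J\,\Lambda^{|J|-1}s^{1-n_J\Lambda}\Bigl(\prod_{j\in J}f_{ij}(s)+\Lambda^{-1}R_{iJ}(s,\Lambda^{-1})\Bigr).
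\end{equation}
Here $R_{iJ}$ is a polynomial in two variables, and $c_J\ne0$ does not depend on $i$ or $\Lambda$.

The claim holds for $|J|=1$. Let $J$ have halves $J'$ and $J''$, and apply Lemma~\ref{le:second}(ii) to their families. The new family has order $|J|$ and length $4(|J|/2)^2t=|J|^2t$. By \eqref{eq:product}, its leading term has the form \eqref{eq:block} with
\[
c_J=(n_{J'}-n_{J''})\,c_{J'}c_{J''}.
\]
This number is nonzero because $n_{J'}<n_{J''}$. The claim follows by induction.

Now take $J=\{1,\dots,r\}$ and compose the $k$ families corresponding to $i=1,\dots,k$. By Lemma~\ref{le:second}(i) we obtain a family $g$ of length $L=kr^2t$ with
\[
g(s)-s=\e^r c_J\Lambda^{r-1}s^{1-n_J\Lambda}\Bigl(f(s)+\Lambda^{-1}\sum_{i=1}^kR_{iJ}(s,\Lambda^{-1})\Bigr)+O(\e^{r+1}).
\]
The remainder depends on $\Lambda$, so the order of the next choices matters. Choose points $0<s_0<\dots<s_N$ at which $f$ is nonzero with alternating signs, and put $I=[s_0,s_N]$. Fix $\Lambda$ so large that the expression in parentheses has the sign of $f$ at these points. Then fix $\e>0$ so small that all the partial compositions are defined on $I$ and $g-\id$ alternates in sign at the $s_i$. Thus $g-\id$ has $N-1$ oscillations.

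The map $g$ is a composition of the transition maps of at most $3L$ direct passages of type $(1,2)$. By Lemma~\ref{le:glue}, there is a direct passage of type $(18L-5,\,2)$ for which $\Pi-\id$ has $N-1$ oscillations. Proposition~\ref{pr:period} with $m=2$ gives the result, since $2(18L-5)+15=36L+5$.
\end{proof}

The main theorem follows from this proposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\ne0$ have format $(k,r,t)$ and $Z\ge5$ distinct real roots. Replacing $s$ by $-s$ if necessary, we may assume that it has $N\ge(Z-1)/2$ positive roots. Replacing $f$ by $-f$ if necessary, we may assume that it is positive on at least half of the $N-1$ intervals between consecutive positive roots. For small $c>0$, the polynomial $f-c$ changes sign twice in each of these intervals. So it changes sign at least $N-1$ times on $(0,\infty)$.

After inserting factors equal to $1$, the polynomial $f-c$ has format $(k+1,r',t)$, where $r'<2r$ is a power of $2$. Proposition~\ref{pr:second} gives
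\[
Z\le 2\,\CT_c\bigl(144(k+1)r^2t+5\bigr)+5.
\]
This inequality also holds when $Z<5$.

Suppose that $\CT_c(n)\le n^\alpha$ for all large $n$. Since $\CT_c$ is nondecreasing, it is then bounded by a polynomial for all $n$. The inequality above bounds $Z$ by a polynomial in $krt$, contrary to Theorem~\ref{thm:tau}.
\end{proof}

\section{Appendix: Approximation of passages}\label{se:6}

We prove here Lemmas~\ref{le:glue} and \ref{le:ends}. Both proofs use the following consequence of compactness and transversality.

Let $(Q,P)$ be a passage over $I$, and enlarge $I$ slightly. Then there are $\gamma,C>0$ such that $Q\ge\gamma$ and $|P|\le C$ on fixed neighborhoods of the sets of initial and final points of the arcs. For small $\eta>0$, each arc meets the \emph{collar} $x\le-1+\eta$ only in an initial piece, and the collar $x\ge1-\eta$ only in a final piece. These pieces lie in those neighborhoods, so $s$ varies by $O(\eta)$ along them. The remaining part of the arc joins the two collars transversally, and it persists under $\mathcal C^1$-small perturbations of the field. Below, all estimates are uniform in $\sigma$, and the constants in $O(\eta)$ depend only on the given passages.

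\begin{proof}[Proof of Lemma~\ref{le:glue}]
A passage over an interval is also one over a slightly larger interval. By induction it therefore suffices to treat $L=2$. Write $Z_i=(Q_i,P_i)$. For $0<c<1$, consider the increasing diffeomorphisms of $[-1,1]$
\[
\varphi(x)=\frac{x+c}{1+cx},\qquad \psi(x)=\frac{x-c}{1-cx},
\]
and define
\begin{align*}
Q&=(1-x)\,Q_1(\varphi,s)+(1+x)\,Q_2(\psi,s),\\
P&=(1-x)\,\varphi'P_1(\varphi,s)+(1+x)\,\psi'P_2(\psi,s).
\end{align*}
The factor $(1+cx)^{a_1+2}(1-cx)^{a_2+2}$ is positive on the closed strip. Multiplying $(Q,P)$ by it gives a polynomial field of degree at most $a_1+a_2+5$ in $x$ and at most $b$ in $s$.

Fix a small $\eta$ and let $c\to1$. The strip splits into three consecutive zones:
\[
\{\varphi\le1-\eta\},\qquad\{\varphi\ge1-\eta,\ \psi\le-1+\eta\},\qquad\{\psi\ge-1+\eta\}.
\]
In the first zone use the coordinate $u=\varphi(x)$. There
\[
1+x=\frac{(1-c)(1+u)}{1-cu},\qquad \frac1{\varphi'}=\frac{1-c^2}{(1-cu)^2},\qquad \psi'=\frac{1-c^2}{(1-cx)^2}.
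\]
These three functions, and also $1+\psi$, tend to $0$ together with their derivatives in $u$. In the coordinates $(u,s)$, the field divided by $2\varphi'$ is $(Q/2,\,P/(2\varphi'))$. It converges to $Z_1$ in $\mathcal C^1$ on compact sets. So the orbit starting at $(-1,\sigma)$ reaches the middle zone at the height $\Pi_1(\sigma)+O(\eta)+o(1)$.

In the middle zone, as long as $s$ stays near $I_2$, the points $(\varphi,s)$ and $(\psi,s)$ lie in the final collar of $Z_1$ and the initial collar of $Z_2$, respectively. Therefore
\[
Q\ge2\gamma,\qquad \Bigl|\frac{ds}{dx}\Bigr|\le\frac C\gamma\,(\varphi'+\psi').
\]
Each of $\varphi$ and $\psi$ increases by at most $\eta$ in this zone. So the orbit crosses it, and $s$ changes by $O(\eta)$.

In the third zone use the coordinate $\psi$. As in the first zone, the rescaled field converges to $Z_2$. The orbit enters this zone on an arc of $Z_2$ with initial height $\Pi_1(\sigma)+O(\eta)+o(1)$. It therefore reaches $x=1$ transversally at the height $\Pi_2(\Pi_1(\sigma))+O(\eta)+o(1)$.

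Since $\eta$ is arbitrarily small, the transition maps converge uniformly to $\Pi_2\circ\Pi_1$. If $Z_1$ and $Z_2$ are direct, then $Q>0$ along the orbits in all three zones for $c$ close to $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:ends}]
Fix a small $\eta$. In the two collars, near the arcs of $(Q,P)$, we have $qQ+\kappa w>0$ and
\[
\Bigl|\frac{ds}{dx}\Bigr|=\frac{q|P|}{qQ+\kappa w}\le\frac C\gamma
\]
for every $\kappa>0$. So the orbits of the new field cross each collar with a change $O(\eta)$ in $s$. On $|x|\le1-\eta$, the new field divided by $q$ converges to $(Q,P)$ in $\mathcal C^1$ on compact sets as $\kappa\to0$. Hence the orbit starting at $(-1,\sigma)$ reaches $x=1$ transversally at the height $\Pi(\sigma)+O(\eta)+o(1)$. The result follows because $\eta$ is arbitrarily small.
\end{proof}

\end{document}
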